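\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\usepackage{a4wide}
\usepackage{palatino}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Riem}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Sharp existence and continuation for the Schouten flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

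\begin{document}

\begin{abstract}
Let $(M^n,g_0)$, $n\ge3$, be a complete Riemannian manifold with bounded curvature and Dini continuous scalar curvature. We prove that the \emph{Schouten flow}
\[
\partial_tg=-2\Ric_g+\frac{R_g}{n-1}g
\]
has a smooth solution starting at $g_0$, with a scale--invariant lower bound on its lifespan, and that it is unique among all smooth solutions. In every dimension, the solution continues as long as its scalar curvature is bounded. The Dini condition is optimal: for every non--Dini modulus of continuity there is a complete metric with bounded curvature, whose scalar curvature has that modulus, from which no smooth solution starts. In particular, the analogue of Shi's existence theorem is false. Finally, beyond the Schouten value of the parameter, a generic metric on a closed manifold has no Ricci--Bourguignon flow. These results extend the theorem of Catino and Mantegazza~\cite{CM} for closed manifolds.
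\end{abstract}

\maketitle

\section*{AI usage statement}
The arguments and the text of this paper were produced by an AI system.

\section{Introduction}

The \emph{Ricci--Bourguignon flows}~\cite{Bou} are the family of equations
\begin{equation}\label{eq:RB}
\partial_tg=-2(\Ric_g-\rho R_gg)\,,\qquad\rho\in\RR\,.
\end{equation}
On closed manifolds of dimension $n\ge3$, they were solved in~\cite{CCDMM} for $\rho<\rho_c=\frac1{2(n-1)}$. It was also shown there that, in this range, the Riemann tensor is unbounded at a finite maximal time. The value $\rho_c$ gives the \emph{Schouten flow}
\begin{equation}\label{eq:flow}
\partial_tg=-2P_g\,,\qquad P_g=\Ric_g-\frac{R_g}{2(n-1)}g\,.
\end{equation}
Catino and Mantegazza~\cite[Theorem~1.1]{CM} recently proved that, for every smooth metric $g_0$ on a closed manifold, equation~\eqref{eq:flow} has a unique smooth solution with $g(0)=g_0$ on some interval $[0,T)$. Their theorem does not estimate $T$, describe the maximal time, or cover noncompact manifolds.

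For the Ricci flow, a complete metric with $|\Rm|\le K$ has a solution up to time $c(n)/K$ by Shi's theorem~\cite{Shi}, and it is unique among complete solutions with bounded curvature~\cite{CZ,Kot}. We determine what replaces these statements for the Schouten flow. For a complete metric $g$ and a function $f$, set
\begin{equation}\label{eq:osc}
\omega^g_f(x,r)=\inf_{c\in\RR}\Bigl(\fint_{\{v\in T_xM\,:\,|v|<r\}}|f(\exp_xv)-c|^2\,dv\Bigr)^{1/2}
\end{equation}
and
\[
\Lambda(g)=\inf\Bigl\{\lambda>0\ :\ \sup_M|\Rm_g|\le\lambda\,,\ \ \sup_{x\in M}\int_0^{\lambda^{-1/2}}\omega^g_{R_g}(x,r)\,\frac{dr}r\le\lambda\Bigr\}\,.
\]
This quantity scales like a curvature. It is finite if the curvature is bounded and $R_g$ has a modulus of continuity $\varpi$ with $\int_0^1\varpi(r)\,dr/r<\infty$, in particular if $M$ is closed. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $(M^n,g_0)$, $n\ge3$, be a complete smooth Riemannian manifold with $\Lambda(g_0)<\infty$. There exist $T\in(0,\infty]$ and a smooth solution $g$ of equation~\eqref{eq:flow} on $M\times[0,T)$, with $g(0)=g_0$, such that the following hold for a constant $c=c(n)>0$.
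\begin{enumerate}
\item[(i)] $T\ge c/\Lambda(g_0)$, every $g(t)$ is complete, and $\Lambda(g(t))$ is bounded on compact subintervals of $[0,T)$.
\item[(ii)] Every smooth solution on $M\times[0,T')$ starting at $g_0$ has $T'\le T$ and coincides with $g$.
\item[(iii)] If $T<\infty$, then $\sup_MR_{g(t)}\to+\infty$ as $t\to T$, and
\[
c\le\limsup_{t\to T}\,(T-t)\sup_MR_{g(t)}\le\frac{n(n-1)}{n-2}\,.
\]
\end{enumerate}
\end{theorem}

No injectivity radius bound is assumed. In (ii) the competing solution is not assumed to be complete or to have bounded curvature. The round sphere attains the upper bound in (iii). For the Ricci flow, extension under bounded scalar curvature has been announced to hold in dimension four~\cite{OA1} and to fail in high dimensions~\cite{OA2}.

If $|\Rm_{g_0}|\le K$ and $|\nabla R_{g_0}|\le H$, then $\omega^{g_0}_R(x,r)\le\min\{C(n)K,Hr\}$, so (i) gives
\begin{equation}\label{eq:log}
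T\ge\frac{c(n)}{K\log(2+HK^{-3/2})}\,.
\end{equation}
Neither the Dini condition nor this logarithm can be improved. Below, $C^{2,\varpi}$ is the space of tensors with bounded $C^2$ norm whose second derivatives have modulus of continuity $O(\varpi)$, with its natural norm.

\begin{theorem}\label{thm:sharp}
Let $n\ge3$ and let $\varpi:[0,\infty)\to[0,1]$ be continuous, concave and nondecreasing, with $\varpi(0)=0$ and $\int_0^1\varpi(r)\,dr/r=\infty$.
\begin{enumerate}
\item[(i)] Arbitrarily close to the Euclidean metric in $C^{2,\varpi}(\RR^n)$ there are smooth metrics from which no smooth solution of equation~\eqref{eq:flow} starts, on any time interval.
\item[(ii)] Every smooth metric on a closed $n$--manifold is a $C^{2,\varpi}$ limit of smooth metrics whose lifespans tend to zero.
\item[(iii)] For every closed $n$--manifold there is a constant $K$ such that, for arbitrarily large $H$, some metric has $|\Rm|\le K$, $|\nabla R|\le H$ and lifespan at most $K/\log H$.
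\end{enumerate}
\end{theorem}

The parameter cannot be increased either. It was observed in~\cite{CCDMM} that the symbol has a negative eigenvalue for $\rho>\rho_c$, and we turn this into a nonexistence theorem.

\begin{theorem}\label{thm:super}
Let $M^n$ be closed, $n\ge3$, and $\rho>\rho_c$. The metrics from which a smooth solution of equation~\eqref{eq:RB} starts form a meagre set in the $C^\infty$ topology.
\end{theorem}

The proofs rest on a splitting of the curvature. The Weyl and Cotton tensors satisfy heat equations. Up to an error controlled by the Cotton tensor, $P$ is at each time a singular integral of $R$, and $R$ satisfies an ordinary differential equation at each point. Singular integrals are unbounded on $L^\infty$, and this is where the Dini condition enters.

We use the theorem of~\cite{CM} to start the flow on closed manifolds. The pointwise monotonicity of $R$ was noted in~\cite{CCDMM}. Our oscillation estimates follow Campanato's method, as developed for Dini mean oscillation in~\cite{Li,DK}, and Lemma~\ref{lem:static} is an argument of Anderson~\cite{And}. The conformal change in Lemma~\ref{lem:closed} is adapted from Hochard~\cite{Hoc}, and the uniqueness proof is modelled on Kotschwar's energy method~\cite{Kot}, with a different energy. The mechanism behind Theorem~\ref{thm:sharp} is familiar from the ill--posedness theory of the Euler equations~\cite{BL,EM}.

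In Section~\ref{sec:local} we prove a local curvature estimate. In Section~\ref{sec:global} we deduce Theorem~\ref{thm:main}, and in Section~\ref{sec:sharp} we prove Theorems~\ref{thm:sharp} and~\ref{thm:super}.

\section{The local curvature estimate}\label{sec:local}

All solutions are smooth up to the initial time. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n$. We write $\delta$ for the Euclidean metric and $B_r$ for the Euclidean ball centered at $0$. \emph{Rescaling by $\lambda$} means passing to $\lambda g(t/\lambda)$ and dilating the coordinates by $\sqrt\lambda$.

Let $W$ be the Weyl tensor and set
\[
J=\tr P=\frac{n-2}{2(n-1)}R\,,\qquad\cC_{ijk}=\nabla_iP_{jk}-\nabla_jP_{ik}\,,\qquad q=\Bigl(\frac{n-2}{n-1}|P|^2+\frac{J^2}{n-1}\Bigr)^{1/2}.
\]
Then $\diver P=dJ$, the Cotton tensor $\cC$ is trace--free, and $|\Rm|\le C(|W|+|P|)$. Along equation~\eqref{eq:RB} one has, by~\cite[Proposition~3.1]{CCDMM},
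\begin{equation}\label{eq:Rm}
\begin{aligned}
\partial_t\Rm&=\Delta\Rm-\rho\,\nabla^2R\wedge g+\Rm*\Rm\,,\\
\partial_tR&=\bigl(1-2(n-1)\rho\bigr)\Delta R+2|\Ric|^2-2\rho R^2,
\end{aligned}
\end{equation}
where $\wedge$ is the Kulkarni--Nomizu product and $*$ denotes linear combinations of contractions.

\begin{lemma}[Evolution equations]\label{lem:evol}
Along the Schouten flow, $\partial_tJ=q^2$ and
\begin{gather*}
\partial_tW=\Delta W+\Rm*\Rm\,,\qquad\partial_tP_{jk}=\nabla_i\cC_{ijk}+\Rm*\Rm\,,\\
\partial_t\cC=\Delta\cC+\nabla(\Rm*\Rm)+\Rm*\cC\,.
\end{gather*}
\end{lemma}
\begin{proof}
The equations for $J$ and $W$ follow from~\eqref{eq:Rm}, since $\nabla^2R\wedge g$ has no Weyl part. Tracing~\eqref{eq:Rm} gives $\partial_tP=\Delta P-\nabla^2J+\Rm*\Rm$, while $\nabla_i\cC_{ijk}=\Delta P_{jk}-\nabla_j\nabla_kJ+\Rm*P$. Next, in an orthonormal frame,
\begin{equation}\label{eq:Gamma}
\partial_t\Gamma^l_{ik}=-\nabla_iP_{kl}-\cC_{kli}\,.
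\end{equation}
Regard $P$ as a vector--valued one--form, so that $\cC=d^\nabla P$. By~\eqref{eq:Gamma},
\[
\partial_t\cC_{ijk}=(d^\nabla\partial_tP)_{ijk}+P_{jl}\nabla_iP_{kl}-P_{il}\nabla_jP_{kl}+P*\cC=\bigl(d^\nabla(\partial_tP+P^2)\bigr)_{ijk}+P*\cC\,.
\]
Finally, the Weitzenb\"ock formula gives $d^\nabla\diver\cC=\Delta\cC+(d^\nabla)^*d^\nabla\cC+\Rm*\cC$, and $d^\nabla\cC=\Rm*P$.
\end{proof}

Since $q^2\ge\frac2nJ^2$ and $q^2\ge\frac12|P|^2$, every solution on $U\times[0,T)$, with $U$ any open set, satisfies at each point
\begin{equation}\label{eq:ode}
J(0)\le J(t)\le\frac n{2(T-t)}\,,\qquad\int_0^t|P|^2\,ds\le2\bigl(J(t)-J(0)\bigr)\,.
\end{equation}
By the Cauchy--Schwarz inequality, if $|J|\le N$ on $[0,t]$, then
\begin{equation}\label{eq:equiv}
e^{-4\sqrt{Nt}}g(0)\le g(t)\le e^{4\sqrt{Nt}}g(0)\,.
\end{equation}

We shall also use Uhlenbeck's trick. Let $V$ be the bundle $TM$ with the fixed metric $g(0)$, and define $\theta(t):TM\to V$ by $\partial_t\theta=-\theta\circ P$, $\theta(0)=\Id$. Then $\theta(t)$ is an isometry for $g(t)$, and $D=\theta\circ\nabla\circ\theta^{-1}$ is a metric connection on $V$. Since $\theta^{-1}(\partial_tD_i)\theta=\partial_t\Gamma_i+\nabla_iP$, formula~\eqref{eq:Gamma} gives
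\begin{equation}\label{eq:D}
\langle(\partial_tD)_{e_i}\theta e_k,\theta e_l\rangle=-\cC_{kli}\,.
\end{equation}

A metric, or a solution, on a Euclidean ball is \emph{admissible} if $\delta/4\le g\le4\delta$ and $|\Rm|\le1$. We write $\omega_f(x,r)$ for the oscillation~\eqref{eq:osc} in the Euclidean metric, and
\[
\omega_f(r)=\omega_f(0,r)\,,\qquad\cD(f)=\int_0^1\omega_f(r)\,\frac{dr}r\,.
\]
Oscillations are subadditive in $f$, and $\omega_f(r)\le(r'/r)^{n/2}\omega_f(r')$ for $r\le r'$. By the injectivity radius estimate of~\cite{CGT}, there is $\iota=\iota(n)\in(0,1/4)$ such that, if $g$ is admissible on $B_1(x)$, normal coordinates $y$ at $x$ exist for $|y|<\iota$, and $\delta/4\le g\le4\delta$ in these coordinates too. Comparing balls, we get
\begin{equation}\label{eq:compare}
\omega_f(x,r)\le C\omega^g_f(x,2r)\,,\qquad\omega^g_f(x,r)\le C\omega_f(x,2r)\qquad\text{ for }r\le\iota/2\,.
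\end{equation}

\begin{lemma}[The Weyl and Cotton tensors]\label{lem:parabolic}
Let $g$ be an admissible solution on $B_1\times[s,s+r^2]$, with $0<r\le1/8$, and set $m^2=r^{-n}\int_{B_1}e^{-|x|/r}|\Rm|^2(x,s)\,dx$. Then, at time $s+r^2$,
\[
\sup_{B_r}\bigl(|W|+r|\cC|\bigr)+\Bigl(\fint_{B_r}|P|^2\Bigr)^{1/2}\le C(m+r)\le C\,.
\]
\end{lemma}
\begin{proof}
Let $\eta=\chi e^{-|x|/(2r)}$, where $\chi$ is a cutoff function in $B_1$ equal to one on $B_{1/2}$. Then $|\nabla\eta|^2\le Cr^{-2}\eta^2+Cr^n$. Set $E=\int\eta^2(|W|^2+|P|^2)\,dV$. Lemma~\ref{lem:evol}, integration by parts and the identity $2\nabla_iP_{jk}\cC_{ijk}=|\cC|^2$ give
\[
E'+\frac12\int\eta^2|\cC|^2\,dV\le Cr^{-2}E+Cr^n.
\]
Hence
\begin{equation}\label{eq:energy}
\sup E+\int_s^{s+r^2}\!\!\int\eta^2|\cC|^2\,dV\,dt\le Cr^n(m^2+r^2)\,,
\end{equation}
which contains the estimate for $P$.

Now let $v=|W|^2+r^2|\cC|^2+r^2$. The term $\cC*\nabla(\Rm*\Rm)$ is a divergence plus $\nabla\cC*\Rm*\Rm$, and the latter is absorbed by $-2|\nabla\cC|^2$ at the cost of a constant. Thus
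\[
(\partial_t-\Delta)v\le\diver X+Cr^{-2}v\,,\qquad|X|\le Cr^2|\cC|\le Cv\,.
\]
For $p\ge2$ and a space--time cutoff function $0\le\zeta\le1$, it follows that
\[
\frac d{dt}\int\zeta^2v^p\,dV+\int|\nabla(\zeta v^{p/2})|^2\,dV\le Cp^2\int\bigl(r^{-2}\zeta^2+|\nabla\zeta|^2+|\partial_t\zeta|\bigr)v^p\,dV.
\]
The Sobolev constant is uniform, because the metrics are uniformly Euclidean. Moser iteration~\cite{Mos} therefore bounds $v$ on $B_r\times\{s+r^2\}$ by $C$ times its average on $B_{2r}\times[s,s+r^2]$. By~\eqref{eq:energy}, this average is at most $C(m^2+r^2)$.
\end{proof}

Let $\Phi$ be the fundamental solution of the Euclidean Laplacian. Given an admissible metric on $B_1$, normal coordinates $y$ at $0$ and $0<r\le1/8$, we define
\[
(\cT F)_{ij}=\mathrm{p.v.}\int_{|y|<\iota r}\partial_i\partial_j\Phi(y)\,F(y)\,dy\,,\qquad b=\Bigl(\fint_{B_r}|P|^2\Bigr)^{1/2}+r\sup_{B_r}|\cC|+r\,.
\]
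The kernel has mean zero on spheres. Splitting into dyadic annuli and using~\eqref{eq:compare}, we find
\begin{equation}\label{eq:T}
|\cT F|\le C\,\cD(F)\,.
\end{equation}

\begin{lemma}[The Schouten tensor at a fixed time]\label{lem:elliptic}
In this setting,
\begin{equation}\label{eq:rep}
\bigl|P(0)-\tfrac1nJ(0)\delta-\cT J\bigr|\le Cb
\end{equation}
and, for $0<\sigma\le1$,
\begin{equation}\label{eq:oscq}
\omega_q(\sigma)\le C(1+b)\Bigl(\frac\sigma r\Bigr)^{1/2}+C\int_\sigma^1\Bigl(\frac\sigma s\Bigr)^{1/2}\omega_J(s)\,\frac{ds}s\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $E_i$ be the radially parallel frame equal to $\partial/\partial y^i$ at $0$. The curvature bound gives $E_i=\partial/\partial y^i+O(|y|^2)$ and $\nabla E_i=O(|y|)$. Write $P(E_i,\cdot)=p_{ij}\,dy^j$. The exterior derivative of this form is $O(|\cC|+|y|)$. Since $\diver(P-Jg)=0$, the vector field $(P-J\Id)E_i$ has divergence $O(|y|)$, that is,
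\[
\partial_j\bigl(p_{ij}-J\delta_{ij}+O(|y|^2)\bigr)=O(|y|)\,.
\]
Combining the two facts, on $\{|y|<\iota r\}$ we have, with Euclidean derivatives,
\begin{equation}\label{eq:divcurl}
\Delta p_{ij}=\partial_i\partial_jJ+\partial_j\partial_ke_{ik}+\partial_kf_{ijk}\,,\qquad|e|\le C|y|^2,\quad|f|\le Cb/r\,.
\end{equation}

Fix $\sigma\le\iota r$, let $\mathbf 1_\sigma$ be the indicator function of $\{|y|<\sigma\}$, and let $\overline J$ be the mean of $J$ on this ball. With indices as in~\eqref{eq:divcurl} and $\star$ denoting convolution, set
\[
p'=\partial^2\Phi\star\mathbf 1_\sigma(J-\overline J)+\partial^2\Phi\star\mathbf 1_\sigma e+\partial\Phi\star\mathbf 1_\sigma f\,.
\]
Convolution with $\partial^2\Phi$ is bounded on $L^2$, so the quadratic mean of $p'$ on the ball is at most $C(\omega^g_J(\sigma)+b\sigma/r)$. Here all oscillations are centered at $0$. The difference $p-p'$ is harmonic on the ball, so $\omega^g_{p-p'}(\kappa\sigma)\le C\kappa\,\omega^g_{p-p'}(\sigma)$ for $\kappa\le1/2$. Fixing $\kappa=\kappa(n)$ small, we obtain
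\[
\omega^g_p(\kappa\sigma)\le\kappa^{1/2}\omega^g_p(\sigma)+C\omega_J^g(\sigma)+Cb\sigma/r\,.
\]
At $\sigma=\iota r$, the oscillations of $p$ and $J$ are at most $Cb$. Iteration then gives
\begin{equation}\label{eq:oscp}
\omega^g_p(\sigma)\le Cb\Bigl(\frac\sigma r\Bigr)^{1/2}+C\int_\sigma^{\iota r}\Bigl(\frac\sigma s\Bigr)^{1/2}\omega^g_J(s)\,\frac{ds}s\,.
\end{equation}
The function $q$ is a fixed norm of the matrix $P(E_i,E_j)=p_{ij}+O(|y|^2)$. So~\eqref{eq:oscp} and~\eqref{eq:compare} imply~\eqref{eq:oscq} for $\sigma\le\iota r/2$. For larger $\sigma$, it follows from $q\le C$.

The function $\widehat p=p-\partial^2\Phi\star\mathbf 1_{\iota r}J$ satisfies~\eqref{eq:divcurl} without the term containing $J$, and its quadratic mean on $\{|y|<\iota r\}$ is at most $Cb$. The same iteration gives $\omega^g_{\widehat p}(\sigma)\le Cb(\sigma/r)^{1/2}$. Summing over dyadic radii yields $|\widehat p(0)|\le Cb$, which is~\eqref{eq:rep}.
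\end{proof}

In the next lemma it is essential that only $N\tau$, and not $\tau$, is required to be small. We write $J_t=J(\cdot,t)$.

\begin{lemma}[Propagation of the Dini bound]\label{lem:dini}
There is $\eps_0(n)>0$ such that every admissible solution on $B_1\times[0,\tau]$ with $|J|\le N$ and $N\tau\le\eps_0$ satisfies
\[
\cD(J_t-J_0)\le C\sqrt{N(1+\tau)}\,\bigl(1+\cD(J_0)\bigr)\qquad\text{ for }0\le t\le\tau\,.
\]
\end{lemma}
\begin{proof}
We have $J_t-J_0=w^2$, where $w(x)=\|q(x,\cdot)\|_{L^2(0,t)}\le\sqrt{2N}$. If $\overline q(s)$ is the mean of $q(\cdot,s)$ on $B_\sigma$, then $\bigl|w(x)-\|\overline q\|_{L^2(0,t)}\bigr|\le\|q(x,\cdot)-\overline q\|_{L^2(0,t)}$. Therefore
\[
\Omega(\sigma):=\sup_{t\le\tau}\omega_{J_t-J_0}(\sigma)\le C\sqrt N\Bigl(\int_0^\tau\omega_{q(\cdot,t)}(\sigma)^2\,dt\Bigr)^{1/2}.
\]
At time $t$ we apply~\eqref{eq:oscq} with $r=r(t)=\min\{\sqrt t,1/8\}$, for which $b\le C$ by Lemma~\ref{lem:parabolic}. Since $\int_0^\tau dt/r(t)\le C(1+\tau)$, we get
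\[
\Omega(\sigma)\le C\sqrt{N(1+\tau)}\,\sigma^{1/2}+C\sqrt{N\tau}\int_\sigma^1\Bigl(\frac\sigma s\Bigr)^{1/2}\bigl(\omega_{J_0}(s)+\Omega(s)\bigr)\frac{ds}s\,.
\]
The integral $I=\int_0^1\Omega(\sigma)\,d\sigma/\sigma$ is finite by smoothness. By Fubini's theorem,
\[
I\le C\sqrt{N(1+\tau)}+C\sqrt{N\tau}\,\bigl(\cD(J_0)+I\bigr)\,,
\]
and the last term is absorbed if $\eps_0$ is small.
\end{proof}

\begin{lemma}\label{lem:static}
For every $\sigma>0$ there is $\eps>0$ such that every admissible metric on $B_2$ with $|g-\delta|\le\eps$ and $\int_{B_2}|\Ric|^2\le\eps$ satisfies $\int_{B_1}|\Rm|^2\le\sigma$.
\end{lemma}
\begin{proof}
Take a sequence $g_k$ satisfying the hypotheses with $\eps\to0$. By~\cite{CGT,JK,And}, every point of $\overline B_1$ has $g_k$--harmonic charts of uniform size in which $g_k$ is bounded in $W^{2,p}$, $p>n$. A subsequence converges in $C^1$ in these charts. The equation $g^{ab}\partial_a\partial_bg_{ij}=-2\Ric_{ij}+Q(g,\partial g)$ shows that the limit is smooth and that the convergence is strong in $W^{2,2}_{\rm loc}$. Since $g_k\to\delta$ uniformly in the original coordinates, the charts subconverge to local isometries with Euclidean space. The limit is thus flat, and $\Rm_{g_k}\to0$ in $L^2(B_1)$.
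\end{proof}

\begin{proposition}\label{prop:local}
There is $\eps=\eps(n)\in(0,\eps_0)$ with the following property. Let $g$ be a solution on $B_{10}\times[0,\tau]$ such that
\[
|g(t)-\delta|\le\eps\,,\qquad|J|\le N\le\eps\,,\qquad N\tau\le\eps\,,\qquad|\Rm_{g(0)}|\le\eps\,,
\]
and $\int_0^1\omega_{J_0}(x,r)\,dr/r\le\eps$ for all $x\in B_8$. Then $|\Rm|\le1$ on $B_2\times[0,\tau]$.
\end{proposition}
\begin{proof}
Otherwise, the maximum of $(8-|x|)^2|\Rm|$ on $\overline B_8\times[0,\tau]$ exceeds $36$. Let it be attained at $(x_0,t_0)$, and set $d=8-|x_0|$ and $Q=|\Rm|(x_0,t_0)$. Then $|\Rm|\le4Q$ on $B_{d/2}(x_0)\times[0,\tau]$. We move $x_0$ to the origin and rescale by $4Q>1$. Keeping the same letters for the rescaled quantities, we get an admissible solution on $B_6\times[0,t_0]$ with $|\Rm|(0,t_0)=1/4$. The displayed hypotheses still hold, and $\cD(J_0)\le\eps$. In particular $t_0>0$.

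Fix $r_1\le1/8$. We claim that, if $\eps$ is small in terms of $r_1$, then Lemma~\ref{lem:parabolic} applies with $s+r^2=t_0$, $r\le r_1$ and $m\le Cr_1$. If $t_0\le r_1^2$, take $s=0$. If $t_0>r_1^2$, then by~\eqref{eq:ode} there is $s\in[t_0-r_1^2,t_0-r_1^2/4]$ with $\int_{B_2}|\Ric|^2(s)\le C\eps/r_1^2$. Lemma~\ref{lem:static} gives $\int_{B_1}|\Rm|^2(s)\le r_1^{n+2}$, and the claim follows.

Hence $|W(0,t_0)|+b\le Cr_1$ at time $t_0$. Lemma~\ref{lem:dini} gives $\cD(J_{t_0})\le C\sqrt\eps$. By~\eqref{eq:T} and~\eqref{eq:rep}, we conclude that
\[
1/4=|\Rm|(0,t_0)\le C(r_1+\sqrt\eps)\,.
\]
This is a contradiction if first $r_1$ and then $\eps$ are chosen small.
\end{proof}

\begin{proposition}\label{prop:global}
There are $\eps_1(n)>0$ and $C_0(n)$ with the following property. Let $g$ be a solution on $M\times[0,\tau]$, with $g(0)$ complete and $\Lambda(g(0))<\infty$. If $|J|\le N$ and $0<N\tau\le\eps_1$, then $g(t)$ is complete and
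\[
\Lambda(g(t))\le C_0\max\{\Lambda(g(0)),N\}\qquad\text{ for }0\le t\le\tau\,.
\]
\end{proposition}
\begin{proof}
Completeness follows from~\eqref{eq:equiv}. Rescale so that the maximum on the right equals $\eps_1$. For $p\in M$, the $g(0)$--exponential map is a local diffeomorphism on $B_{10}\subset T_pM$, and we pull the solution back by it. Then $|g(t)-\delta|\le C\sqrt{\eps_1}$, by Jacobi field comparison and~\eqref{eq:equiv}. The oscillations~\eqref{eq:osc} at small radii are preserved by local isometries. So~\eqref{eq:compare} and $|J_0|\le\eps_1$ give $\int_0^1\omega_{J_0}(x,r)\,dr/r\le C\eps_1$ for $x\in B_8$.

For small $\eps_1$, Proposition~\ref{prop:local} gives $|\Rm|\le1$ on $B_2\times[0,\tau]$, and then Lemma~\ref{lem:dini} gives $\cD(J_t)\le C$. By~\eqref{eq:compare}, $\int_0^{\iota/2}\omega^{g(t)}_R(p,r)\,dr/r\le C$. As $p$ is arbitrary, $\Lambda(g(t))\le C$.
\end{proof}

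\section{Existence, uniqueness and continuation}\label{sec:global}

The flow does not smooth the scalar curvature, so the higher--order estimates depend on the initial metric.

\begin{lemma}[Higher derivatives]\label{lem:higher}
Let $g$ be a solution on $B_1\times[0,\tau)$, with $\tau<\infty$ and $|\Rm|\le K$. Then all the derivatives of $g$ and $g^{-1}$ are bounded on $B_{1/2}\times[0,\tau)$ in terms of their order, $K$, $\tau$ and $g(0)$.
\end{lemma}
\begin{proof}
Here the constants may depend on these data. The metrics $g(t)$ are uniformly equivalent. Fix $k\ge2$ and a cutoff function $\eta$, and set $a_i=\|\eta^i\nabla^i\Rm\|_{L^{2k/i}}$ for $1\le i\le k$ and $a_0=K$. We use a localized form of Hamilton's interpolation inequality (see~\cite{Ham,KS}):
\begin{equation}\label{eq:interp}
a_i\le C(1+a_k)^{i/k}.
\end{equation}
To prove it, integrate by parts once and apply H\"older's inequality, getting $a_i^2\le Ca_{i-1}(a_{i+1}+a_i)$ for $0<i<k$. The numbers $b_i=1+\max_{j\le i}a_j$ then satisfy $b_i^2\le Cb_{i-1}b_{i+1}$, so $b_i\le Cb_k^{i/k}$. In particular $b_k\le a_k+Cb_k^{1-1/k}$, hence $b_k\le C(1+a_k)$. The same proof applies to any bounded tensor.

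Set
\[
E_k=\int\eta^{2k}|\nabla^{k-1}\Rm|^2\,dV\,,\qquad S_k=\int\eta^{2k}|\nabla^kR|^2\,dV\,.
\]
Differentiating~\eqref{eq:Rm}, we obtain
\begin{align*}
\partial_t\nabla^{k-1}\Rm&=\Delta\nabla^{k-1}\Rm+\nabla^{k+1}R*g+\textstyle\sum_{i+j=k-1}\nabla^i\Rm*\nabla^j\Rm\,,\\
\partial_t\nabla^kR&=\textstyle\sum_{i+j=k}\nabla^i\Rm*\nabla^j\Rm\,.
\end{align*}
In the first equation we integrate the first two terms by parts. By H\"older's inequality and~\eqref{eq:interp},
\begin{equation}\label{eq:ES}
E_k'\le-a_k^2+CS_k+C(1+a_k)^{2-2/k},\qquad S_k'\le C(1+a_k)S_k^{1/2}.
\end{equation}
Hence $(E_k+S_k)'\le C(1+S_k)$, and $E_k$ is bounded for every $k$. The Kato and Sobolev inequalities now bound every $\nabla^k\Rm$ pointwise on smaller balls. Integrating the flow equation, as in~\cite[Section~14]{Ham}, gives the conclusion.
\end{proof}

\begin{lemma}[Approximation by closed manifolds]\label{lem:closed}
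Let $(M,g_0)$ be complete, connected and noncompact, with $\Lambda(g_0)<1$. Every compact subset of $M$ has a neighborhood isometric to an open subset of a closed $n$--manifold $(\widehat M,\widehat g)$ with $\Lambda(\widehat g)\le C$.
\end{lemma}
\begin{proof}
Since $\Ric$ is bounded below, there is a smooth proper function $\phi_0\ge0$ with $\nabla\phi_0$ and $\Delta\phi_0$ bounded~\cite[Chapter~I, Section~4]{SY}. By exhaustion and the maximum principle, the equation $w-\Delta w=\Delta\phi_0$ has a bounded smooth solution. The proper function $\phi=\phi_0+w$ satisfies $\Delta\phi=w$. On the pullbacks by the exponential maps there are harmonic charts of uniform size with $C^{1,\alpha}$ bounds~\cite{JK}. In these charts the $W^{2,p}$ estimate bounds $\nabla w$, and the Schauder estimate then bounds $\nabla^2\phi$. After multiplying $\phi$ by a small constant, we have
\[
|\nabla\phi|+|\nabla^2\phi|+|\nabla\Delta\phi|\le1\,.
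\]
Choose a regular value $k$ such that the compact set lies in $\{\phi<k-2\}$.

Fix smooth nondecreasing functions $\psi_1,\psi_2$, with $\psi_1(s)=1$ for $s\le1$ and $\psi_1(s)=s$ for $s\ge2$, and with $\psi_2(s)=s$ for $s\le1/2$ and $\psi_2(s)=1$ for $s\ge2$. For small $\gamma>0$, set $\psi(s)=\psi_2(\gamma\psi_1(s/\gamma))$. Then $|\psi'|+\psi|\psi''|+\psi^2|\psi'''|\le C$, independently of $\gamma$. The function $u=\psi(k-\phi)$ therefore satisfies
\[
\gamma\le u\le1\,,\qquad|\nabla u|+u|\nabla^2u|+u^2|\nabla\Delta u|\le C\,.
\]
The metric $g'=u^{-2}g_0$ equals $g_0$ on $\{\phi\le k-2\}$, has $|\Rm_{g'}|\le C$, and
\[
R_{g'}=u^2R_{g_0}+2(n-1)u\Delta u-n(n-1)|\nabla u|^2.
\]
The function $u^2$ and the last two terms are $C$--Lipschitz for $g'$. On the $g_0$--exponential pullback of radius $c\,u(x)$ around $x$, dilated to the unit ball, a fixed multiple of $g'$ is admissible. So~\eqref{eq:compare} gives
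\[
\omega^{g'}_{R_{g'}}(x,r)\le C\omega^{g_0}_{R_{g_0}}(x,2u(x)r)+Cr
\]
for $r$ below a dimensional constant. Hence $\Lambda(g')\le C$.

For small $\gamma$, the $g'$--collar of width one of the boundary of $\{\phi\le k\}$ is a product, on which $u=\gamma$. There $g'=ds^2+\gamma^{-2}h_{\gamma s}$, $s\in[0,1]$, where $ds^2+h_s$ is the expression of $g_0$ in Fermi coordinates. Replace $g'$ by $ds^2+\gamma^{-2}h_{\gamma\sigma(s)}$, where $\sigma$ is a fixed smooth function with $\sigma=0$ near $0$ and $\sigma(s)=s$ for $s\ge1/4$. As $\gamma\to0$, the curvature and its first derivative tend to zero uniformly on the collar.

Let $(\widehat M,\widehat g)$ be the double of $\{\phi\le k\}$ with this metric. For each point, the geodesics of length $1/4$ issuing from it either all stay in the doubled collar or all avoid the modified region. Thus $\Lambda(\widehat g)\le C$ for small $\gamma$.
\end{proof}

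Our hypotheses give no uniform bound on $\nabla\Rm$. For uniqueness we therefore compare the connections $D$, whose time derivative~\eqref{eq:D} involves only the Cotton tensor.

\begin{proposition}\label{prop:unique}
Two complete solutions $g,\widetilde g$ on $M\times[0,\tau]$ with bounded curvature and the same initial metric coincide.
\end{proposition}
\begin{proof}
By rescaling and subdividing the interval, we may assume that $M$ is connected, $\tau\le1$, and the curvatures are so small that the exponential pullbacks to $B_1$ are admissible. Lemma~\ref{lem:parabolic} gives $|\cC|+|\widetilde\cC|\le Ct^{-1/2}$. Set
\[
\varphi=\theta-\widetilde\theta\,,\qquad u=\theta\circ P-\widetilde\theta\circ\widetilde P=-\partial_t\varphi\,,\qquad a=D-\widetilde D\,,\qquad z=|a|+t^{-1/2}|\varphi|+|J-\widetilde J|\,.
\]
All of these are bounded, $a$ because of~\eqref{eq:D}.

Identify $V$ with $TM$ by $\theta$, so that $D=\nabla$. In a $g$--orthonormal frame, write $u_{ij}=\langle u(e_i),e_j\rangle$ and $a_{ikl}=\langle a(e_i)e_k,e_l\rangle=-a_{ilk}$. The tensors of $\widetilde g$ are evaluated in the $\widetilde g$--orthonormal frame $\widetilde\theta^{-1}\theta e_i=e_i+O(|\varphi|)$. Then $u_{ij}=P_{ij}-\widetilde P_{ij}+O(|\varphi|)$, so $\tr u$ and the skew part of $u$ are $O(z)$. Since $d^Du=d^D(\theta P)-d^{\widetilde D}(\widetilde\theta\widetilde P)-a\wedge\widetilde\theta\widetilde P$, we have
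\[
\nabla_ku_{li}-\nabla_lu_{ki}=\cC_{kli}-\widetilde\cC_{kli}+O(z)\,.
\]
Using~\eqref{eq:D} and the fact that Cotton tensors are trace--free, we obtain
\begin{equation}\label{eq:u1}
\partial_ta_{ikl}=\nabla_lu_{ki}-\nabla_ku_{li}+O(z)\,,\qquad\nabla_iu_{ki}=\nabla_k\tr u+O(z)\,.
\end{equation}
The curvatures of $D$ and $\widetilde D$ differ by $d^Da+O(|a|^2)$. Set $\beta_k=a_{lkl}$. Contracting once and twice, and using $\Ric=P+\frac J{n-2}g$, we get
\begin{equation}\label{eq:u2}
\nabla_la_{ikl}=u_{ik}+\nabla_i\beta_k+O(z)\,,\qquad\diver\beta=O(z)\,.
\end{equation}

Write $\equiv$ for equality modulo $O(z|u|+z^2)$ and divergences of vector fields of size $O(|a||u|)$. By~\eqref{eq:u1} and~\eqref{eq:u2},
\[
\tfrac12\partial_t|a|^2\equiv2a_{ikl}\nabla_lu_{ki}\equiv-2u_{ki}\nabla_la_{ikl}\equiv-2|u|^2-2u_{ki}\nabla_i\beta_k
\]
and
\[
u_{ki}\nabla_i\beta_k\equiv-\beta_k\nabla_iu_{ki}\equiv-\beta_k\nabla_k\tr u\equiv\tr u\,\diver\beta\equiv0\,.
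\]
Therefore $\partial_t|a|^2\le-2|u|^2+Cz^2+\diver Y$, with $|Y|\le C|a||u|$.

Let $\eta=e^{-Cd_{g(0)}(p,\cdot)}$, which is integrable for large $C$ by volume comparison, and set
\[
\mathcal E(t)=\int_M|a|^2\eta\,dV_t+\int_0^t\!\!\int_M|u|^2\eta\,dV_s\,ds\,.
\]
We have $\partial_t\varphi=-u$ and $|\partial_t(J-\widetilde J)|\le C(|u|+|\varphi|)$. Hence $|\varphi|^2+|J-\widetilde J|^2\le Ct\int_0^t|u|^2\,ds$, and so $\int z^2\eta\,dV\le C\mathcal E$. We integrate the inequality for $|a|^2$ over space and time against $\eta$ times cutoff functions exhausting $M$. This gives $\mathcal E(t)\le C\int_0^t\mathcal E\,ds$. Thus $u=0$, $\varphi=0$ and $g=\widetilde g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} By scaling, it suffices to solve the flow on $[0,c]$ when $\Lambda(g_0)<1$. Suppose first that $M$ is closed, and take the maximal solution given by~\cite[Theorem~1.1]{CM}. Choose $N=N(n)\ge1$ with $|J_0|\le N/2$. As long as $|J|\le N$ and $Nt\le\eps_1$, Proposition~\ref{prop:global} gives $|\Rm|\le C_0N$, hence $|J|\le N/2+Ct$. By continuity these bounds persist for $t\le c$, as long as the solution exists. If the maximal time were at most $c$, Lemma~\ref{lem:higher} would give a smooth limit metric, from which the flow could be continued. So the solution exists on $[0,c]$, with $|\Rm|\le C$.

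If $M$ is noncompact, which we may assume connected, we apply this to the closed manifolds given by Lemma~\ref{lem:closed} for an exhaustion of $M$. Their flows exist on a common interval $[0,c]$ with a common curvature bound. By Lemma~\ref{lem:higher}, a subsequence converges smoothly on compact subsets of $M\times[0,c]$ to a solution starting at $g_0$.

\emph{Uniqueness.} Consider any solution on $M\times[0,T')$ starting at $g_0$, and let $\tau<T'$. By~\eqref{eq:ode}, $J$ is bounded on $M\times[0,\tau]$. Finitely many applications of Proposition~\ref{prop:global} show that the metrics are complete and that $\Lambda(g(t))$ is bounded on $[0,\tau]$. So Proposition~\ref{prop:unique} applies to any two solutions. Their union is the maximal solution, and (i) and (ii) follow. Restarting the flow at time $t$, we also get
\begin{equation}\label{eq:restart}
(T-t)\Lambda(g(t))\ge c\,.
\end{equation}

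\emph{Continuation.} Let $T<\infty$. The upper bound in (iii) is contained in~\eqref{eq:ode}. Suppose that $\limsup_{t\to T}(T-t)\sup J<\kappa\eps_1$, where $\kappa\in(0,1)$ and $C_0\kappa<1$. Since $J$ is bounded below, $|J|\le\kappa\eps_1/(T-t)$ on some interval $[t_0,T)$. Define $t_i$ by $T-t_i=\kappa^i(T-t_0)$. Proposition~\ref{prop:global} applies on $[t_i,t_{i+1}]$ with $N=\eps_1/(T-t_i)$. So the numbers $\lambda_i=(T-t_i)\Lambda(g(t_i))$ satisfy
\[
\lambda_{i+1}\le C_0\kappa\max\{\lambda_i,\eps_1\}\,.
\]
Hence $\lambda_i\le C_0\kappa\eps_1$ for large $i$, which contradicts~\eqref{eq:restart} if $\kappa=\kappa(n)$ is small. This proves the lower bound. Since $\sup R$ is nondecreasing in time, it tends to $+\infty$.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:sharp}

The function $\cK=\partial_1\partial_2\Phi$ is harmonic away from the origin and homogeneous of degree $-n$. Let $\chi\ge0$ be a nonzero smooth function with compact support in $\{1/2<|x|<1\}$, and set
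\[
Z=\chi\,\partial^2\cK\,,\qquad\psi=\frac{n-2}{2(n-1)}\bigl(\partial_i\partial_jZ_{ij}-\Delta\tr Z\bigr)\,.
\]
Thus $\psi$ is the linearization of $J$ at $\delta$ in the direction $Z$. Integration by parts shows that $\int\cK\psi$ is a positive multiple of $\int\chi|\partial^2\cK|^2$, and we normalize $\chi$ so that $\int\cK\psi=1$. Given numbers $\alpha_{j_0},\dots,\alpha_{j_1}\in[0,1]$, let
\begin{equation}\label{eq:h}
h(x)=\sum_{j=j_0}^{j_1}\alpha_j4^{-j}Z(2^jx)\,,\qquad L=\sum_{j=j_0}^{j_1}\alpha_j\,.
\end{equation}
The summands have disjoint supports, so $h$ is bounded in $C^2$ independently of $L$.

\begin{proposition}\label{prop:obstruction}
There is $C_1=C_1(n)$ with the following property. For every smooth metric $\widehat g$ on a ball $U$, written in normal coordinates at the center $0$, there is $L_0$ such that, if $2^{j_0}\ge L\ge L_0$, no solution on $U\times[0,C_1/L)$ starts at $\widehat g+h$.
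\end{proposition}
\begin{proof}
On the $j$--th annulus we have $\partial^mh=O(2^{(m-2)j})$, $\widehat g-\delta=O(4^{-j})$ and $\partial\widehat g=O(2^{-j})$. So, near $0$, the metric $\widehat g+h$ has curvature bounded in terms of $\widehat g$, and
\[
J_0=f+\ell\,,\qquad f(x)=\sum_j\alpha_j\psi(2^jx)\,,
\]
where $\ell$ is bounded in $C^1$ in terms of $\widehat g$. Since $\omega_\psi(x,r)\le C\min\{r,r^{-n/2}\}$ for all $x$, we have
\begin{equation}\label{eq:f}
\int\cK f\,dx=L\,,\qquad\int|x|^{-n}|f|\,dx\le CL\,,\qquad\sup_x\int_0^\infty\omega_f(x,r)\,\frac{dr}r\le CL\,.
\end{equation}
These three quantities are invariant under dilations.

Suppose that a solution exists. By~\eqref{eq:ode}, $J\le nL/C_1$ up to time $C_1/(2L)$. We rescale by $\mu L$, where $\mu=\mu(n)\ge1$ is large, and write $o(1)$ for quantities tending to zero as $L\to\infty$. On $B_{10}$, the rescaled initial metric satisfies $|g_0-\delta|+|\partial g_0|+|\Rm_{g_0}|=o(1)$, and its function $J_0$ equals $(f+\ell)/(\mu L)$. The support of $f$ lies in a ball of radius $o(1)$. For $C_1\ge2$ and large $L$, we have $|J|\le N:=n/C_1$ on $B_{10}\times[0,1]$. By~\eqref{eq:equiv} and~\eqref{eq:f}, Proposition~\ref{prop:local} applies once $\mu$, $C_1$ and $L$ are large. We fix such a $\mu$. The solution is then admissible on $B_2\times[0,1]$.

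Let $r_1\le1/8$, $r\in[r_1/2,r_1]$ and $t=r^2$. Lemma~\ref{lem:parabolic}, with $s=0$, gives $b\le Cr_1+o(1)$ at time $t$. Lemma~\ref{lem:dini} gives $\cD(J_t-J_0)\le C\sqrt N$. By~\eqref{eq:T} and~\eqref{eq:rep},
\begin{equation}\label{eq:lower}
|P(0,t)|\ge\frac{|(\cT f)_{12}|}{\mu L}-Cr_1-C\sqrt N-o(1)\,.
\end{equation}
Here $\cT$ is computed in the $g(t)$--normal coordinates $y$ associated with the orthonormal basis $\theta^{-1}\partial_i$ at $0$.

We compare $y$ with $x$. We have $|\theta-\Id|\le Ct$. By~\eqref{eq:D} and the bound $|\cC|\le Ct^{-1/2}$ of Lemma~\ref{lem:parabolic}, the coefficients of $D(t)$ in the frame $\partial_i$ are bounded by $C$ on $B_1$. If $E_i$ is the radially parallel frame of $g(t)$, then $\theta E_i$ is $D(t)$--parallel along radial geodesics, so $\theta E_i=\partial_i+O(|y|)$. As $\partial/\partial y^i=E_i+O(|y|^2)$, we obtain
\[
|\partial x/\partial y-\Id|\le Cr_1\,,\qquad|x-y|\le Cr_1|y|\qquad\text{ for }|y|<\iota r\,.
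\]
For large $L$ this ball contains the support of $f$. Changing variables and using~\eqref{eq:f}, we find $|(\cT f)_{12}-L|\le Cr_1L$.

Now choose $r_1=r_1(n)$ small, then $C_1$ large, and finally $L$ large. By~\eqref{eq:lower}, $|P(0,t)|\ge1/(2\mu)$ for all $t\in[r_1^2/4,r_1^2]$. Then~\eqref{eq:ode} gives $3r_1^2/(16\mu^2)\le4N=4n/C_1$, which is false for large $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The series $\sum\varpi(2^{-j})$ diverges. For each integer $k\ge1$, take $j_0=k$ and $\alpha_j=\varpi(2^{-j})/k$, and choose $j_1$ so that $k\le L\le k+1$. Let $h_k$ be the corresponding tensor~\eqref{eq:h}. By concavity and monotonicity,
\[
\varpi(2^{-j})\min\{1,2^js\}\le\varpi(s)\qquad\text{ for all }s\ge0\,.
\]
Since the summands have disjoint supports, it follows that $\|h_k\|_{C^{2,\varpi}}\le C/k$.

Adding $h_k$ to a given metric in a normal chart, we get lifespan at most $C_1/k$ for large $k$, by Proposition~\ref{prop:obstruction}. This proves (ii). For (i), take
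\[
g_0=\delta+\sum_{k\ge k_0}h_k(\,\cdot-3ke_1)\,,
\]
with $k_0$ large. This metric is smooth and $\|g_0-\delta\|_{C^{2,\varpi}}\le C/k_0$. A solution on $\RR^n\times[0,T)$ would have $T<C_1/k$ for all large $k$, by Proposition~\ref{prop:obstruction} applied on the unit ball centered at $3ke_1$.

For (iii), take $L$ an integer and $\alpha_j=1$ for $L\le j\le2L-1$. With constants depending on the background metric, the curvature is bounded and $|\nabla R|\le C4^L$, while the lifespan is at most $C_1/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Let $\mathcal M_j$ be the set of metrics of volume at most $j$ that have a solution on $[0,1/j]$ with $|\Rm|\le j$. It suffices to show that each $\mathcal M_j$ is nowhere dense.

We use the notation of Lemma~\ref{lem:higher} with $\eta=1$. The constants now depend on $n,\rho,j,k$. The first inequality in~\eqref{eq:ES} is unchanged. Since $\beta=2(n-1)\rho-1>0$, equation~\eqref{eq:Rm} replaces the second one by
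\[
S_k'\ge2\beta S_{k+1}-C(1+a_k)S_k^{1/2}.
\]
Inequality~\eqref{eq:interp}, applied to $R$, gives $S_k\le C(1+S_{k+1})^{k/(k+1)}$. Hence $F_k=S_k-E_k$ satisfies
\[
F_k'\ge2\beta S_{k+1}-C(1+S_k)\ge c\max\{F_k,0\}^{1+1/k}-C\,.
\]
As $F_k$ stays finite on $[0,1/j]$, its initial value is at most a constant $C_{j,k}$. Therefore every $g$ in the closure of $\mathcal M_j$ satisfies
\[
\|\nabla^kR_g\|_{L^2}^2\le\|\nabla^{k-1}\Rm_g\|^2_{L^2}+C_{j,k}\qquad\text{ for all }k\ge2\,.
\]

Given any metric $g$ and any $k\ge2$, let $u_\lambda=\lambda^{-k-1}\chi\sin(\lambda x^1)$, where $\chi$ is a nonzero cutoff function in a chart. As $\lambda\to\infty$, the metrics $e^{2u_\lambda}g$ converge to $g$ in $C^k$ and stay bounded in $C^{k+1}$. The right--hand side above thus stays bounded. The left--hand side grows like $\lambda^2$, because the leading term of $\nabla^kR$ is $-2(n-1)e^{-2u_\lambda}\nabla^k\Delta u_\lambda$. So the closure of $\mathcal M_j$ contains no $C^\infty$ neighborhood of $g$.
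\end{proof}

Together with~\cite{CCDMM,CM} and Baire's theorem, this determines the range of solvability of the whole family.

\begin{corollary}[The range of the parameter]
Let $M^n$ be a closed manifold, $n\ge3$. Equation~\eqref{eq:RB} has a smooth short--time solution for every smooth initial metric if and only if $\rho\le\frac1{2(n-1)}$.
\end{corollary}

\end{document}
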